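\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ed}[2]{\langle #1,#2\rangle}

\title{\Large A short proof of the upper bounds for\\ strong and weak separating path systems of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontogeorgiou and Stein showed that the edges of $K_n$ can be weakly separated by $n+1$ paths and strongly separated by $n+9$ paths. We give a short inductive proof of both results, with no tables and no exceptional cases. It also lowers the second bound to $n+7$.
\end{abstract}

\section{Introduction}

A family of paths in a graph $G$ \emph{separates} an edge $e$ \emph{from} an edge $f$ if one of its members contains $e$ and misses $f$. The family is \emph{weakly separating} if, of any two distinct edges, at least one is separated from the other. It is \emph{strongly separating} if each is separated from the other. The least sizes of such families are denoted by $wsp(G)$ and $ssp(G)$.

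Separating systems go back to R\'enyi \cite{renyi}. Their path versions were studied by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{FKKLN} and by Balogh, Csaba, Martin and Pluh\'ar \cite{BCMP}, who conjectured that $O(n)$ paths suffice for every graph of order $n$. Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} confirmed this with $19n$ paths. Recently Liu, Xu and Yang \cite{LXY} reduced this to $10n$, and Cranston, Noyman and Yu \cite{CNY} to $7.75n$.

For cliques, counting gives $wsp(K_n)\ge n-1$ \cite{FKKLN} and, when $n\ge3$, $ssp(K_n)\ge n$ \cite{FMS}. Wickes \cite{wickes} proved $wsp(K_n)\le n$ when $n$ or $n-1$ is prime, and Fernandes, Mota and Sanhueza-Matamala \cite{FMS} proved $ssp(K_n)=(1+o(1))n$. Kontogeorgiou and Stein \cite{KS} then obtained $wsp(K_n)\le n+1$ and $ssp(K_n)\le n+9$ for all $n$. We reprove their first bound in Section~\ref{sec:weak}.

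\begin{theorem}\label{thm:weak}
For all $n\ge1$, we have $wsp(K_n)\le n+1$.
\end{theorem}

In Section~\ref{sec:strong} the same induction gives their second bound, with two paths to spare.

\begin{theorem}\label{thm:strong}
For all $n\ge1$, we have $ssp(K_n)\le n+7$.
\end{theorem}

Our proof simplifies that of \cite{KS} and keeps its main ideas: starting from the primitive-root construction of \cite{wickes}, subdividing edges chosen along the orbits of a permutation, using the displaced edges to prolong paths, and greedily placing the defective edges in linear forests. Assigning a pair of subgraphs to every edge is the viewpoint of orthogonal double covers; see \cite{GGHLL,FMS}, and see \cite{BHLL} for an earlier way of adding a vertex to such a cover of prime order.

The savings come from three changes.
\begin{itemize}
\item We split off a single prime, and our induction step needs no information on where the paths of the remaining clique end. This replaces the tower of levels in \cite{KS} and the coordination between them.
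\item We describe edges by their midpoints. The paths through each edge are then given by three formulas, which replace the case analysis.
\item We settle the case in which $n+1$ is prime by deleting a vertex, and otherwise use the largest prime below $n$. This removes the seventeen listed base paths, the table of primes with its exceptional pairs, and the final surgery on the smallest level.
\end{itemize}
The only outside results we use are the existence of primitive roots and, as in \cite{KS}, Nagura's sharpening of Bertrand's postulate.

\section{Definitions and Preliminaries}\label{sec:prelim}

We work with \emph{lists} of subgraphs. A list may have repeated entries, which count as different members, and a path may be a single vertex. Discarding repetitions and single vertices does not affect separation. The \emph{signature} of an edge is the set of members that contain it. So a list is weakly separating exactly when the signatures are distinct, and strongly separating exactly when no edge has its signature contained in that of another.

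Call a positive integer $n$ \emph{basic} if $n\le3$ or one of $n$, $n+1$ is prime. The following lemma is deduced from Nagura's theorem in Appendix~\ref{app}.

\begin{lemma}\label{lem:prime}
If $n$ is not basic, then $n=p+r$, where $p\ge7$ is prime, $r\ge1$, and $r\le2$ or $5r<p$. In particular, $2r+3\le p$.
\end{lemma}

Let $p\ge5$ be prime and let $g$ be a primitive root modulo $p$. Put $\lambda=(g-1)/(g+1)\in\F_p$, so that $\lambda\notin\{0,1\}$ and $1+\lambda=g(1-\lambda)$. Every edge of the clique on $\F_p$ can be written as
\[
\ed{c}{s}:=\{c-\lambda s,\ c+\lambda s\},\qquad s\ne0,
\]
where $c$ is unique and $s$ is unique up to sign. For $i\in\F_p$, let $C_i$ consist of the edges $\ed{i+s}{s}$ with $s\neq0$. With $u=(1-\lambda)s$, such an edge is $\{i+u,i+gu\}$. Hence
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(O1)}] $C_i$ is the cycle $(i+1,\,i+g,\,\dots,\,i+g^{p-2})$, which visits every vertex except $i$;
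\item[\textbf{(O2)}] the edge $\ed{c}{s}$ lies in $C_{c-s}$ and $C_{c+s}$, and in no other $C_i$.
\end{itemize}
The unordered pair $\{c-s,c+s\}$ determines $c$ and $\pm s$, so different edges lie in different pairs of cycles.

A \emph{linear forest} is a vertex-disjoint union of paths. Section~\ref{sec:strong} uses two facts about them.
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(L1)}] For each linear forest $L$ in a clique, there are two paths whose common edges are exactly the edges of $L$.
\item[\textbf{(L2)}] Let $L$ be a linear forest with vertex set $\F_p$ and $m$ edges, and let $\alpha\ne\beta$. For all but at most $2m$ values of $y\in\F_p$, the vertex $y+\alpha$ is isolated in $L$ and $y+\beta$ has degree at most one. For such $y$, adding the edge $\{y+\alpha,y+\beta\}$ to $L$ gives a linear forest.
\end{itemize}
For \textbf{(L1)}, ignore isolated vertices and let the $t$-th component have ends $a_t\ne b_t$. Add all the edges $b_ta_{t+1}$ to get one path, and all the edges $a_tb_{t+1}$ to get the other. For \textbf{(L2)}, the number of vertices of positive degree plus the number of vertices of degree two equals the degree sum $2m$.

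\subsection{Overview of the Construction}

Write $n=p+r$ and split the vertex set into $\F_p$ and a set $W$ of size $r$. We turn the cycles $C_i$ into $p$ paths through $W$ and $r+1$ cycles avoiding $W$, so that the edges not inside $W$ have distinct signatures of size two. By induction, $W$ carries $r+1$ paths. We cut each of the $r+1$ cycles open and link it to one of these paths. The resulting $n+1$ paths are weakly separating. Each joining leaves at most three edges that are not separated from all others. For the strong bound, we choose where to cut so that these edges fit into five linear forests, which cost six more paths.

\section{Proof that $wsp(K_n)\le n+1$}\label{sec:weak}

\paragraph{The frame.}
Let $p\ge5$ be prime, and let $r\ge0$ satisfy $2r+3\le p$. Take the clique on $\F_p\cup W$, where $W=\{w_0,\dots,w_{r-1}\}$ is disjoint from $\F_p$. Its edges with both ends in $W$ are \emph{inner}, and the rest are \emph{outer}.

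Put $s_0=1$. For $j=0,\dots,r-1$, put $s_{j+1}=\lambda s_j$ unless this lies in $\{\pm s_0,\dots,\pm s_j\}$. In that case, let $s_{j+1}$ be any nonzero element outside this set; there is one, as $2r<p-1$. Then $S:=\{\pm s_0,\dots,\pm s_r\}$ has $2r+2$ elements, and
\begin{equation}\label{eq:closed}
\lambda s_j\in S\qquad\text{for } 0\le j<r.
\end{equation}
For $i\in\F_p$, form a path $P_i$ from $C_i$ as follows. Subdivide the edge $\ed{i+s_j}{s_j}$ by $w_j$ for each $j<r$, and delete the edge $\ed{i+s_r}{s_r}$. For $0\le j\le r$, let $R_j$ consist of the edges $\ed{c}{s_j}$ with $c\in\F_p$. As $p$ is prime, $R_j$ is a cycle through all of $\F_p$. We call the list of all $P_i$ and $R_j$ the \emph{frame}. It has no inner edges.

The edge $\ed{c}{s_j}$ has been removed from $C_{c-s_j}$ and survives in $C_{c+s_j}$. The neighbours of $w_j$ in $P_i$ are $i+s_j\pm\lambda s_j$. So the outer edges have the following signatures in the frame, where $c,x\in\F_p$:
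\begin{equation}\label{eq:sig}
\begin{array}{lll}
\ed{c}{s} & (s\notin S): & \{P_{c-s},\ P_{c+s}\},\\[2pt]
\ed{c}{s_j} & (j\le r): & \{P_{c+s_j},\ R_j\},\\[2pt]
xw_j & (j<r): & \{P_{x-s_j-\lambda s_j},\ P_{x-s_j+\lambda s_j}\}.
\end{array}
\end{equation}
Within each line, the signature determines the edge. Only the second line involves a cycle $R_j$. Half the difference of the two indices lies outside $S$ in the first line and, by \eqref{eq:closed}, inside $S$ in the third. Therefore
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(P1)}] in the frame, the outer edges have distinct signatures of size two, each containing some $P_i$;
\item[\textbf{(P2)}] $P_i$ and $R_j$ have exactly one common edge, namely $\ed{i-s_j}{s_j}$.
\end{itemize}

\begin{example}
For $n=9$, take $p=7$, $r=2$ and $g=3$. Then $\lambda=4$ and $(s_0,s_1,s_2)=(1,4,2)$. The cycle $C_0=(1,3,2,6,4,5)$ becomes the path $P_0=(3,2,w_1,6,4,w_0,5,1)$. The other $P_i$ are its translates, with $w_0$ and $w_1$ fixed. The cycles $R_0,R_1,R_2$ run through $\F_7$ in steps of $1,4,2$.
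\end{example}

\paragraph{The start of the induction.}
The next lemma serves both theorems.

\begin{lemma}\label{lem:basic}
If $n$ is basic, then $K_n$ has a list of $n+1$ paths in which the signatures are distinct and have size two, except that one of them may have size one.
\end{lemma}

\begin{proof}
For $n=2$ take the edge twice, and for $n=3$ take the three paths of length two. For $n\le3$, fill up the list with single vertices.

Now let $n\ge4$. If $n=p$ is prime, take the frame with $r=0$. If $n+1=p$ is prime, use the vertex set $\F_p\setminus\{0\}$, and take $C_0$ together with the paths $C_i-0$ for $i\ne0$. In both cases we have $n$ paths and one cycle. By \textbf{(P1)} or \textbf{(O2)}, the signatures are distinct and have size two. Delete one edge from the cycle.
\end{proof}

\paragraph{The induction step.}
Let $n$ be non-basic, write $n=p+r$ as in Lemma~\ref{lem:prime}, and build the frame. Let $Q_0,\dots,Q_r$ be any paths in $W$, and let $v_j$ be an end of $Q_j$. Given $y_0,\dots,y_r\in\F_p$, define the \emph{cut edges} $e_j$ and the \emph{links} $\ell_j$ by
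\[
e_j:=\{y_j,\ y_j+2\lambda s_j\}\in R_j,\qquad \ell_j:=y_jv_j .
\]
Then
\[
Q_j':=(R_j-e_j)\cup\ell_j\cup Q_j
\]
is a path. Let $\mathcal Q$ be the list of the $p+r+1=n+1$ paths $P_i$ and $Q_j'$. By \eqref{eq:sig}, the unique $P_i$ containing $e_j$ has index $i_j:=y_j+(1+\lambda)s_j$. We shall always choose the $y_j$ so that
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(Y)}] $y_0,\dots,y_r$ are distinct, and $i_0,\dots,i_r$ are distinct.
\end{itemize}
The links are then distinct. Identifying $R_j$ with $Q_j'$, the signature of an outer edge in $\mathcal Q$ is the same as in the frame, except that $e_j$ loses $Q_j'$ and $\ell_j$ gains $Q_j'$. So \textbf{(P1)} and \textbf{(Y)} give the following.
\begin{itemize}[leftmargin=13mm]
\item[\textbf{(C1)}] In $\mathcal Q$, the outer edges have distinct signatures. These have size one for cut edges, size three for links, and size two otherwise.
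\item[\textbf{(C2)}] Each outer edge lies in some $P_i$ and in at most one $Q_j'$.
\item[\textbf{(C3)}] An inner edge lies in no $P_i$, and it lies in $Q_j'$ if and only if it lies in $Q_j$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We use induction on $n$. Lemma~\ref{lem:basic} covers basic $n$. Otherwise, let $Q_0,\dots,Q_r$ weakly separate the clique on $W$, and take $y_j=(1-\lambda)s_j$. Then $i_j=2s_j$, so \textbf{(Y)} holds. By \textbf{(C1)}--\textbf{(C3)}, all edges have distinct signatures in $\mathcal Q$.
\end{proof}

\begin{example}[continued]
Take $Q_0=(w_0,w_1)$, $v_0=w_0$ and $y_0=4$. Then $Q_0'=(5,6,0,1,2,3,4,w_0,w_1)$, and the cut edge $\{4,5\}$ lies only in $P_2$. The link $4w_0$ lies in $Q_0'$, $P_0$ and $P_6$. Thus $\mathcal Q$ does not separate from it the edge $\{2,3\}$ of $Q_0'\cap P_0$, nor the edge $\{1,2\}$ of $Q_0'\cap P_6$. The next section repairs these three defects.
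\end{example}

\section{Proof that $ssp(K_n)\le n+7$}\label{sec:strong}

We prove the following statement by the same induction.

\begin{lemma}\label{lem:strong}
For all $n\ge1$, the clique $K_n$ contains paths $Q_0,\dots,Q_n$, paths $A_1,\dots,A_4$ and a linear forest $F$ such that
\begin{itemize}[leftmargin=13mm]
\item[\textup{\textbf{(S1)}}] every edge lies in at least two of $Q_0,\dots,Q_n,F$;
\item[\textup{\textbf{(S2)}}] the list $Q_0,\dots,Q_n,A_1,\dots,A_4,F$ is strongly separating.
\end{itemize}
\end{lemma}

Theorem~\ref{thm:strong} follows on replacing $F$ by the two paths from \textbf{(L1)}. Indeed, if $F$ contains $e$ and misses $f$, then so does one of these paths. This gives $(n+1)+4+2=n+7$ paths.

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
If $n$ is basic, take the paths of Lemma~\ref{lem:basic}. Let $F$ consist of the exceptional edge, if there is one, and let each $A_k$ be a single vertex. Now all signatures are distinct and have size two, so \textbf{(S1)} and \textbf{(S2)} hold.

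Otherwise, apply the induction step of Section~\ref{sec:weak}, with $Q_0,\dots,Q_r,A_1,\dots,A_4,F$ given on $W$ by the induction hypothesis. If $v_j=w_h$, then by \eqref{eq:sig} the link $\ell_j$ lies in the two paths $P_i$ with $i=y_j-s_h\pm\lambda s_h$. By \textbf{(P2)}, these meet $R_j$ in the edges
\[
f_j^{\pm}:=\ed{y_j-s_h\pm\lambda s_h-s_j}{s_j}.
\]
Each of $e_j,f_j^+,f_j^-$ has the form $\{y_j+\alpha,y_j+\beta\}$, with $\alpha,\beta$ independent of $y_j$. For $e_j$ we take $\alpha=0$.

\medskip\noindent\emph{Choosing the cuts.}
We choose $y_0,\dots,y_r$ in turn, so that \textbf{(Y)} holds and five graphs $L_0,\dots,L_4$ on $\F_p$, initially edgeless, remain linear forests. At step $j$, we add $e_j$ to $L_0$. We add $f_j^+$ to $L_1$ and $f_j^-$ to $L_2$ if $j$ is even, and to $L_3$ and $L_4$ respectively if $j$ is odd.

The requirement $i_j\notin\{i_0,\dots,i_{j-1}\}$ excludes $j$ values of $y_j$. Applying \textbf{(L2)} to $L_0$ excludes at most $2j$ more. It also ensures that $y_j$ is isolated in $L_0$ before $e_j$ is added, so $y_j\notin\{y_0,\dots,y_{j-1}\}$. If $r\le2$, then $L_1,\dots,L_4$ receive at most two edges each and need no attention, and we have excluded at most $3r<7\le p$ values. Otherwise $5r<p$. The two forests that receive $f_j^\pm$ have $\lfloor j/2\rfloor$ edges each so far, so by \textbf{(L2)} the total number of excluded values is at most
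\[
j+2j+4\lfloor j/2\rfloor\le5r<p .
\]
In both cases a suitable $y_j$ exists.

\medskip\noindent\emph{Extending $F$ and the $A_k$.}
Let $F':=F\cup L_0$, which is a linear forest. For $1\le k\le4$, the forest $L_k$ has at most $r+1$ edges, and hence at most $r$ vertices of degree two. As $2r+1<p$, some $z\in\F_p\setminus\{y_0,\dots,y_r\}$ has degree at most one in $L_k$. String the components of $L_k$ together into a path on $\F_p$ that ends at $z$, and join $z$ to an end of $A_k$. The resulting path $A_k'$ contains $L_k$, has the same inner edges as $A_k$, and contains no link.

\medskip\noindent\emph{Verification.}
We claim that $\mathcal Q,A_1',\dots,A_4',F'$ satisfy the lemma. The outer edges of $F'$ are exactly the cut edges. So, by \textbf{(C1)}, in the list $\mathcal Q,F'$ the outer edges have distinct signatures, of size three for links and of size two otherwise. Together with \textbf{(C3)} and the induction hypothesis, this gives \textbf{(S1)}. For \textbf{(S2)}, we separate an edge $e$ from an edge $f\ne e$.
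\begin{itemize}
\item If both are inner, the induction hypothesis applies.
\item If $e$ is outer and $f$ is inner, some $P_i$ contains $e$ and misses $f$.
\item If $e$ is inner and $f$ is outer, then $e$ lies in at least two of $Q_0',\dots,Q_r',F'$, by \textbf{(S1)} for $W$. The edge $f$ lies in at most one of them, by \textbf{(C2)} and because cut edges lie in no $Q_j'$.
\item Suppose that both are outer and that $\mathcal Q,F'$ does not separate $e$ from $f$. Then $f$ is a link $\ell_j$, and the signature of $e$ consists of two of the three paths through $\ell_j$. By \textbf{(P1)}, one of these two is $Q_j'$. Hence $e\in\{f_j^+,f_j^-\}$, so $e$ lies in some $A_k'$, which contains no link.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{Choosing the prime}\label{app}

Nagura's theorem \cite{nagura} states that for every $x\ge25$ there is a prime strictly between $x$ and $6x/5$.

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
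As $n$ is not basic, there are consecutive primes $p<q$ with $p+1\le n\le q-2$. Then $q-p\ge3$, so $p\ge7$. Put $r=n-p$, so that $1\le r\le q-p-2$. If $p\le19$, then $q-p\le4$ and $r\le2$. If $p=23$, then $r\le4$ and $5r<p$. If $p\ge29$, then $q<6p/5$ by Nagura's theorem, and again $5r<p$. Finally, $2r+3\le7\le p$ when $r\le2$, and $2r+3\le5r<p$ otherwise.
\end{proof}

\end{document}
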